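\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill\mbox{ $\Box$}\medskip}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1 }}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\vol}{vol}

\title{Convex layers and the discrete Brunn--Minkowski inequality in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $A,B,X,Y$ are finite nonempty subsets of $\R^2$. The convex hull of $X$ is denoted by $[X]$, and $X^\circ=X\cap{\rm int}[X]$. A set is \emph{two dimensional} if it is not collinear. It is \emph{saturated} with respect to a lattice $\Lambda$ if it is the intersection of its convex hull with a translate of $\Lambda$.

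By the Brunn--Minkowski inequality, the square root of the area is superadditive on planar convex bodies, with equality exactly for positively homothetic pairs. The versions for cardinality, such as those of Gardner, Gronchi \cite{GG} and Grynkiewicz, Serra \cite{GS}, need correction terms. Matolcsi and Ruzsa proposed to count triangles instead of points (see \cite{BH}). If $X$ is two dimensional and has $\Delta_X$ points in $\partial[X]$, then each triangulation of $[X]$ with vertex set $X$ has
\begin{equation}\label{euler}
\tr(X)=2|X|-\Delta_X-2
\end{equation}
triangles. They conjectured that $\tr$ satisfies the Brunn--Minkowski inequality with no correction.

B\"or\"oczky, Hoffman \cite{BH} proved this when all sums are distinct, when $|A^\circ|=|B^\circ|=1$, and when $A^\circ=B^\circ=\emptyset$. B\"or\"oczky, Matolcsi, Ruzsa, Santos, Serra \cite{BMRSS}, where it is Conjecture~1, added the cases $[A]=[B]$, $B=A\cup\{b\}$ and $|B|=3$. We prove the conjecture in general.

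\begin{theo}\label{main}
All finite two dimensional sets $A,B\subset\R^2$ satisfy
\begin{equation}\label{BM}
\tr(A+B)^{\frac12}\geq\tr(A)^{\frac12}+\tr(B)^{\frac12}.
\end{equation}
\end{theo}

We also find all cases of equality. Call a set \emph{exceptional} if it is a translate of $\{0,e,\ldots,ke,y,y'\}$, where $k\geq1$ and $0,e,\ldots,(k-1)e$ are interior points of the triangle $[ke,y,y']$.

\begin{theo}\label{equality}
Equality holds in \eqref{BM} if and only if
\begin{description}
\item{(a)} $A$ and $B$ are saturated with respect to the same lattice, and $[A]$ and $[B]$ are positively homothetic, or
\item{(b)} $A$ is exceptional and $B$ is a translate of $A$.
\end{description}
\end{theo}

The following special case was known. We use it for Theorem~\ref{equality}, but not for our other results.

\begin{theo}[{\cite[Theorem 2]{BMRSS}}]\label{samehull}
If $[A]=[B]$, then equality holds in \eqref{BM} if and only if $A=B$ and this set is saturated or exceptional.
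\end{theo}

Theorem~\ref{main} comes from a stronger statement. Let $T_A$ and $T_B$ be triangulations of $[A]$ and $[B]$ with vertex sets $A$ and $B$. A corresponding \emph{mixed subdivision} is a polygonal subdivision $M$ of $[A+B]$ whose cells are given as sums $F+G$ of simplices $F\in T_A$ and $G\in T_B$ with $\dim(F+G)=\dim F+\dim G$, and in which each triangle of $T_A$ or $T_B$ is a summand exactly once (see \cite{LRS}). Let $M_{11}$ be the set of its parallelograms. Conjecture~5 of \cite{BMRSS} asserts that $|M_{11}|\geq\sqrt{\tr(A)\tr(B)}$ for suitable $T_A$, $T_B$ and $M$. It was proved there for $|B|=3$ and for $A^\circ=B^\circ=\emptyset$.

To state our bound, let $X$ be two dimensional. If $X^\circ=\emptyset$, then the boundary of $[X]$ orders $X$ cyclically. Call a set of vertices of $[X]$ \emph{independent} if no two of them are consecutive points of $X$, and let $r(X)$ be the maximum size of such a set. We define the \emph{weight} and the \emph{level} of $X$ by
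$$
\alpha(X)=\begin{cases}
1&\text{if }X^\circ\neq\emptyset,\\
1/3&\text{if }|X|=3,\\
1-1/r(X)&\text{otherwise,}
\end{cases}
\qquad\quad \lev(X)=\alpha(X)+\lev(X^\circ),
$$
where empty and collinear sets have level $0$. For saturated sets this is the level of a lattice polygon, introduced by Haase, Schicho \cite{HS}.

\begin{theo}\label{mixed}
Let $A,B\subset\R^2$ be finite two dimensional sets of levels $m$ and $n$. There are triangulations $T_A$ and $T_B$ with vertex sets $A$ and $B$, and a corresponding mixed subdivision $M$, such that
$$
|M_{11}|\geq\frac12\left(\frac nm\tr(A)+\frac mn\tr(B)\right)\geq\sqrt{\tr(A)\tr(B)}.
$$
\end{theo}

Counting the vertices of $M$ gives the following bound, which for sets saturated with respect to the same lattice is due to Gardner, Gronchi \cite[Theorem 7.2]{GG}.

\begin{coro}\label{card}
All finite two dimensional sets $A,B\subset\R^2$ satisfy
$$
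|A+B|\geq|A|+|B|-1+\sqrt{\tr(A)\tr(B)}.
$$
\end{coro}

The idea of the proof is to peel off the convex layers of $A$ and $B$ in a randomly interleaved order. The averaging is modelled on the slicing argument of \cite{GS}, with convex layers in place of parallel lines. The peeling extends the onion skins of \cite{HS} to arbitrary finite sets. We obtain the subdivision from two standard tools, placing triangulations and the Cayley trick \cite{HRS,LRS}. The questions of \cite{BMRSS} in dimension $d\geq3$ are not treated here.

\section{Proof of Theorems~\ref{main} and~\ref{mixed}}

For $u\neq0$, we write
$$
h_X(u)=\max_{x\in X}\langle x,u\rangle,\quad
X_u=\{x\in X:\langle x,u\rangle=h_X(u)\},\quad
\ell_X(u)=|X_u|-1.
$$
Sums over $u$ run over unit vectors, and $u$ is a \emph{side normal} of $X$ if $\ell_X(u)>0$. We have $\Delta_X=\sum_u\ell_X(u)$, and we use this formula and \eqref{euler} as definitions when $X$ is collinear. In that case $\Delta_X=2|X|-2$ and $\tr(X)=0$. We also put $\tr(\emptyset)=0$.

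A nonempty subset $X'\subset X$ is \emph{closed} if $X'=X\cap[X']$. For such a subset, let
$$
c(X,X';Y)=\sum_{u:\ h_{X'}(u)<h_X(u)}\ell_Y(u).
$$
A \emph{chain} is a sequence of pairs of nonempty sets, ending with a pair of singletons, in which each pair arises from the previous one by deleting from one of the sets a vertex of its convex hull. Deleting $x$ from $X$ while the other set is $Y$ \emph{scores} $c(X,X\setminus\{x\};Y)$. The score of a chain is the sum of the scores of its deletions.

If $X'\neq X$ is closed in $X$, then some vertex of $[X]$ is not in $X'$. So we can pass from $(X,Y)$ to $(X',Y)$ by deletions, and together these score at least $c(X,X';Y)$.

\begin{lemma}\label{chain}
A chain with first pair $(X,Y)$ and score $\sigma$ determines a subdivision $M$ of $[X+Y]$ whose vertex set $V\subset X+Y$ satisfies
$$
\ell_V=\ell_X+\ell_Y,\qquad \tr(V)=\tr(X)+\tr(Y)+2\sigma,\qquad |V|=|X|+|Y|-1+\sigma.
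$$
Each tail of the chain determines a subcomplex of $M$. If $X$ and $Y$ are two dimensional, then $M$ is a mixed subdivision with $|M_{11}|=\sigma$.
\end{lemma}

\proof Let $K(X,Y)\subset\R^3$ be the convex hull of $(X\times\{0\})\cup(Y\times\{1\})$. We triangulate it, using all these points, by reading the chain backwards. Suppose that $K(X',Y)$ has been triangulated and that $x$ is restored to $X'$; the other case is symmetric. The point $(x,0)$ lies outside $K(X',Y)$. We join it to all simplices visible from it, or to all simplices if the dimension increases.

Call a tetrahedron \emph{mixed} if it has two vertices at each height. The new mixed tetrahedra are the cones over the visible triangles with two vertices at height $1$ and one at height $0$. Such a triangle lies in a face $K(X'_u,Y_u)$, and this face contains exactly $\ell_Y(u)$ of them. They are visible if and only if $\langle x,u\rangle>h_{X'}(u)$. Thus the number of new mixed tetrahedra is the score of the deletion of $x$, and in the end there are $\sigma$ mixed tetrahedra.

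Let $M$ be the section of the final triangulation at height $\frac12$, dilated by $2$. The simplex spanned by $F\times\{0\}$ and $G\times\{1\}$ gives the cell $F+G$. So the mixed tetrahedra give parallelograms, and the other tetrahedra give one translate of each triangle in the bottom face and in the top face. Cutting each parallelogram in two yields the formula for $\tr(V)$. The face $K(X_u,Y_u)$ consists of $\ell_X(u)+\ell_Y(u)$ triangles, which yields the formula for $\ell_V$. The formula for $|V|$ follows by \eqref{euler}. The statement on tails is clear from the construction.\qed

Next we describe one step of the peeling.

\begin{lemma}\label{step}
Every two dimensional set $X$ has a random closed subset $X'$ such that
\begin{description}
\item{(i)} for every $u$, the probability that $h_{X'}(u)<h_X(u)$ is at least $\alpha(X)$;
\item{(ii)} $\alpha(X)\,(\Delta_X+\E\Delta_{X'})\geq\tr(X)-\tr(X^\circ)$.
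\end{description}
Here $X'=X^\circ$ if $X^\circ\neq\emptyset$, and $X'$ is collinear otherwise.
\end{lemma}

\proof If $X^\circ\neq\emptyset$, then (i) is clear, and \eqref{euler} gives $\tr(X)-\tr(X^\circ)=\Delta_X+\Delta_{X^\circ}$. If $|X|=3$, let $X'$ consist of a uniformly random point of $X$. Both statements hold, since $|X_u|\leq2$ and $\Delta_X=3$.

Now let $X^\circ=\emptyset$ and $N=|X|\geq4$. Choose an independent set $I$ of size $r=r(X)$. Clearly $2r\leq N$. Also $r\geq2$: either $[X]$ has at least four vertices, or it is a triangle with a side containing three points of $X$.

Removing $I$ splits the cycle $X$ into $r$ nonempty \emph{arcs}. An inner point of an arc is not a vertex of $[X]$, as otherwise it could be added to $I$. Hence each arc is collinear and closed. Only vertices were removed, so no side of $[X]$ meets two arcs.

Let $X'$ be a uniformly random arc. Since $X_u$ meets at most one arc, (i) holds. The arcs have $N-r$ points in total, so $\E\Delta_{X'}=2(N-2r)/r$. Therefore
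\begin{equation}\label{arcs}
\left(1-\frac1r\right)(\Delta_X+\E\Delta_{X'})=N-2+\frac{(r-2)(N-2r)}{r^2}\geq N-2=\tr(X),
\end{equation}
which is (ii).\qed

We call $X\to X'$ a \emph{layer step} if $X^\circ\neq\emptyset$. Otherwise it is a \emph{core step}, and $X$ is a \emph{core}.

\medskip
\noindent{\bf Proof of Theorem~\ref{mixed} }
Put $a=\tr(A)$ and $b=\tr(B)$. Let $A_0=A$, and let $A_{i+1}=A_i'$ as long as $A_i$ is two dimensional. Only the last of these steps can be random, and the weights $\alpha(A_i)$ add up to $m$. Divide $[0,1]$ into consecutive intervals of lengths $\alpha(A_i)/m$, one for each step, and make each step at a uniformly random time in its interval. Do the same for $B$, with intervals of lengths $\alpha(B_j)/n$. All random choices are independent.

Let $A(t)$ be what is left of $A$ at time $t$, and let $f(t)=\E\Delta_{A(t)}$. On the interval of $A_i\to A_{i+1}$, the function $f$ is linear and goes from $\Delta_{A_i}$ to $\E\Delta_{A_{i+1}}$. So Lemma~\ref{step}(ii) gives
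\begin{equation}\label{integral}
\int_0^1f=\frac1{2m}\sum_i\alpha(A_i)\,(\Delta_{A_i}+\E\Delta_{A_{i+1}})\geq\frac a{2m}.
\end{equation}

The step $B_j\to B_{j+1}$ is made at a time $\tau$ that is uniform in an interval $J$ of length $\alpha(B_j)/n$. By independence and Lemma~\ref{step}(i),
\begin{equation}\label{onestep}
\E\,c(B_j,B_{j+1};A(\tau))\geq\alpha(B_j)\,\E\Delta_{A(\tau)}=n\int_Jf.
\end{equation}
Hence the values of $c$ for the steps of $B$ have expected sum at least $na/(2m)$. By symmetry, those for the steps of $A$ have expected sum at least $mb/(2n)$.

Take an outcome in which the total is at least its expectation. Split each step into deletions, and continue the deletions until two singletons are left. This gives a chain of score at least
\begin{equation}\label{amgm}
\frac{na}{2m}+\frac{mb}{2n}\geq\sqrt{ab},
\end{equation}
and Lemma~\ref{chain} completes the proof.\qed

\noindent{\bf Proof of Theorem~\ref{main} and Corollary~\ref{card} }
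Consider any chain starting at $(A,B)$, with $\sigma$ and $V$ as in Lemma~\ref{chain}. We have $V\subset A+B\subset[V]$, so \eqref{euler} gives
\begin{equation}\label{upper}
\tr(A+B)\geq\tr(V)=a+b+2\sigma,
\end{equation}
with equality only if $V=A+B$. Moreover $|A+B|\geq|V|=|A|+|B|-1+\sigma$. Now choose a chain with $\sigma\geq\sqrt{ab}$.\qed

\section{Proof of Theorem~\ref{equality}}

For a two dimensional subset $X$ of a translate of a lattice $\Lambda$, let $\vol(X)$ be twice the area of $[X]$ divided by $\det\Lambda$. By Pick's formula, $\tr(X)\leq\vol(X)$, with equality if and only if $X$ is saturated with respect to $\Lambda$. In case (a) we therefore have
$$
\tr(A+B)^{\frac12}\leq\vol(A+B)^{\frac12}=\vol(A)^{\frac12}+\vol(B)^{\frac12}=\sqrt a+\sqrt b,
$$
so equality holds in \eqref{BM}. Case (b) is covered by Theorem~\ref{samehull}.

From now on we assume equality in \eqref{BM}. If $A+B$ is saturated, then
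$$
\sqrt a+\sqrt b=\vol(A+B)^{\frac12}\geq\vol(A)^{\frac12}+\vol(B)^{\frac12}\geq\sqrt a+\sqrt b,
$$
which forces (a). If $[A]$ and $[B]$ are translates, then Theorem~\ref{samehull} applies. We show that the second alternative holds if $m=n$ (Lemma~\ref{equallevel}), and the first if $m\neq n$ (Lemma~\ref{unequallevel}). We are free to translate $A$ and $B$ separately, and to apply one invertible linear map to both.

By \eqref{upper}, no chain starting at $(A,B)$ scores more than $\sqrt{ab}$. So \eqref{integral}, \eqref{onestep} and \eqref{amgm} are equalities, and the same holds with $A$ and $B$ interchanged. Moreover, take any outcome of positive probability, and split it into a chain in any way. Then each step scores exactly its value of $c$, the deletions after the last step score $0$, and the total is $\sqrt{ab}$. All this is true for every choice of the sets $I$ in Lemma~\ref{step}.

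A pair is \emph{tight} if it occurs in one of these chains. We say that a step \emph{can be made at} $Y$ if, with positive probability, the other set equals $Y$ when the step is made. Two steps $X\to X'$ and $Y\to Y'$, one of $A$ and one of $B$, \emph{overlap} if their intervals share an interior point. Then the first can be made at $Y$ and at $Y'$, and the second at $X$ and at $X'$. The statements below are symmetric in $A$ and $B$ unless we say otherwise. A \emph{row} of a set is a nonempty intersection with a horizontal line.

\begin{lemma}\label{tight}
Let $\sigma(X,Y)$ be the score of the tail that starts at a tight pair $(X,Y)$.
\begin{description}
\item{(T1)} The formulas of Lemma~\ref{chain} hold with $V=X+Y$ and $\sigma=\sigma(X,Y)$. In particular, if $u$ is a side normal of both $X$ and $Y$, then $X_u$ and $Y_u$ are arithmetic progressions with the same difference.
\item{(T2)} If a layer step $X\to X^\circ$ can be made at $Y$, then $(X+Y)^\circ=X^\circ+Y$. Hence two overlapping layer steps satisfy $X^\circ+Y=X+Y^\circ$.
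\item{(T3)} If $Y\to Y'$ can be made at $X$, and $u$ is a side normal of $X$, then $h_{Y'}(u)<h_Y(u)$ has probability exactly $\alpha(Y)$, and no $y\in Y$ satisfies $h_{Y'}(u)<\langle y,u\rangle<h_Y(u)$.
\item{(T4)} If $(X,Y)$ is tight, $Y$ has one row and $X$ has $N$ rows, then $\sigma(X,Y)=(|Y|-1)(N-1)$, and $|R+Y|=|R|+|Y|-1$ for each row $R$ of $X$.
\end{description}
\end{lemma}

\proof Equality holds in \eqref{upper}, so every point of $A+B$ is a vertex of the subdivision. Hence every point of $X+Y$ is a vertex of the subcomplex covering $[X+Y]$. This proves (T1), if we recall that $|P+Q|=|P|+|Q|-1$ holds for sets of size at least two only when they are progressions with the same difference.

In (T2) the step scores $\Delta_Y$. By (T1),
$$
|X+Y|-|X^\circ+Y|=\Delta_X+\Delta_Y=\Delta_{X+Y},
$$
so the inclusion $X^\circ+Y\subset(X+Y)^\circ$ is an equality.

The first part of (T3) is the equality in \eqref{onestep}. If the second part failed, we could delete points in decreasing order of $\langle\cdot,u\rangle$. The term $\ell_X(u)$ would then be scored twice, and the step would score more than $c(Y,Y';X)$.

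For (T4), deleting a point of $Y$ scores at most $N-1$. Deleting a point of $X$ scores $0$, unless it removes the top or the bottom row, when it scores $|Y|-1$. By induction along the tail, $\sigma(X,Y)\leq(|Y|-1)(N-1)$. On the other hand,
$$
|X|+|Y|-1+\sigma(X,Y)=\sum_R|R+Y|\geq|X|+N(|Y|-1).
$$
So equality holds throughout.\qed

For integers $s,k,p\geq0$, let
$$
Q_s(k,p)=\{(x,y)\in\Z^2:\ 0\leq y\leq k,\ 0\leq x\leq p+s(k-y)\}.
$$
These sets are saturated, and $Q_s(k,p)+Q_s(k',p')=Q_s(k+k',p+p')$. We write $T=Q_1(1,0)$ and $2T=Q_1(2,0)$.

\begin{lemma}\label{cores}
Let $Y\to Y'$ be a core step. In suitable affine coordinates, $Y$ is $T$, or $2T$, or $Q_s(1,p)$ with $|Y|\geq4$. Its weight is $\frac13$, $\frac23$ or $\frac12$, respectively. Every $X$ at which the step can be made is a translate of some $Q_s(k',p')$ with the same $s$, where $p'=0$ if $Y$ is $T$ or $2T$. In particular, $X+Y$ is saturated.
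\end{lemma}

\proof The last steps of $A$ and $B$ overlap, so the step can be made at some two dimensional $X$. We first use such an $X$ to determine $Y$, assuming $|Y|\geq4$. Let $u$ be a side normal of $X$. By (T3), for every choice of $I$ exactly one arc meets $Y_u$, and each other arc attains the second largest value of $\langle\cdot,u\rangle$ on $Y$.

\case{1} $r(Y)\geq3$.

Equality in \eqref{arcs} gives $|Y|=2r$, so the arcs are single points. Of these, $r-1$ lie on a line orthogonal to $u$. Three collinear points of $Y$ lie on a side, and no side meets two arcs. Hence $r=3$. Let $z_1,z_2,z_3$ be the three arcs. There are only three possibilities for $u$, so all three occur. The corresponding supporting lines of $Y$ bound a triangle whose sides have midpoints $z_1,z_2,z_3$. The point of $I$ between $z_i$ and $z_j$ lies in the corner of this triangle cut off by $[z_i,z_j]$. By (T3) it is the vertex at that corner. Thus $Y=2T$.

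\case{2} $r(Y)=2$.

Call a side of $[Y]$ \emph{short} if it contains only two points of $Y$. The short sides form a graph on the vertices with independence number $2$. This graph is a cycle of length $4$ or $5$, a path on $3$ or $4$ vertices, or a union of two paths on at most two vertices each. So $[Y]$ is one of the following four polygons. In the first three, each vertex lies in some choice of $I$, so every side normal of $X$ is a side normal of $Y$.

\emph{A pentagon $v_1\ldots v_5$ with all sides short.} Say that $u$ is the normal of $[v_1,v_2]$. For $I=\{v_3,v_5\}$ and the arc $\{v_4\}$, one of $v_3,v_5$ violates (T3). So this does not occur.

\emph{A triangle with exactly one short side $[v_1,v_2]$.} Then $X$ has all three side normals, and we let $u$ be the normal of $[v_1,v_2]$. For $i=1,2$, let $w_i$ be the point next to $v_i$ on $[v_i,v_3]$. Taking $I=\{v_i,v_3\}$, we see that $w_i$ attains the second largest value of $\langle\cdot,u\rangle$. The set $Y\setminus\{v_1,v_2\}$ is closed and contains an arc, so it forms a tight pair with $X$. By (T1), both $v_1-v_2$ and $w_1-w_2$ equal the difference of the progression $X_u$, up to sign. This is impossible, as the second vector is shorter.

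\emph{A quadrilateral $v_1\ldots v_4$ with $[v_2,v_3]$ and $[v_4,v_1]$ short.} As $X$ has at least three side normals, we may assume that $u$ is the normal of $[v_1,v_2]$. Applying (T3) with $I=\{v_1,v_3\}$ and with $I=\{v_2,v_4\}$ gives $\langle v_3,u\rangle=\langle v_4,u\rangle$. The pairs $(X,Y)$ and $(X,Y\cap[v_3,v_4])$ are tight. By (T1), the two parallel sides carry progressions with the same difference. So $Y=Q_s(1,p)$ with $p\geq1$.

\emph{A triangle with exactly two short sides.} Let the third side be horizontal and at the bottom. Then $I$ consists of its endpoints. By (T3), a side normal of $X$ is either a side normal of $Y$ or points vertically upwards. These vectors must span the plane positively, so the bottom normal occurs. By (T1) the bottom row is a progression, and $Y=Q_s(1,0)$ with $s\geq2$.

\medskip
Now let $X$ be any set at which the step can be made. As above, (T3) shows that each side normal of $X$ is a side normal of $Y$, apart from the upward normal when $Y=Q_s(1,0)$ with $s\geq2$. The bottom row $Y_0$ of $Y$ properly contains a possible value of $Y'$. Hence $(X,Y_0)$ and $(X,Y_0\setminus\{y\})$ are consecutive tight pairs for some endpoint $y$ of $Y_0$.

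Apply (T1) to $(X,Y)$ and $(X,Y_0)$. After a translation, it shows that $[X]=[Q_s(k',p')]$ for some $k',p'$, and that $X$ and $Q_s(k',p')$ have the same boundary points. Here $p'=0$ if $Y$ is $T$ or $2T$. If $X$ is collinear, we are done. Otherwise the deletion of $y$ scores $k'$. By (T4) it also scores $N-1$, where $N$ is the number of rows of $X$. So all rows of $X$ have integer height. By (T4) they are progressions with difference $(1,0)$, and hence $X=Q_s(k',p')$.\qed

\begin{lemma}\label{equallevel}
If $m=n$, then $[A]$ and $[B]$ are translates.
\end{lemma}

\proof Equality in \eqref{amgm} gives $a=b$. Since $m=n$, the two sets have the same number $j$ of layer steps, and either neither has a core, or both have cores of the same weight. For $i<j$, (T2) gives $A_{i+1}+B_i=A_i+B_{i+1}$. Hence $h_{A_i}-h_{B_i}$ is the same for all $i\leq j$. By (T1), so is $d=\Delta_{A_i}-\Delta_{B_i}$. Now $a-b$ equals $2jd$ if there are no cores, in which case $j\geq1$, and it equals $(2j+1)d$ otherwise. Thus $d=0$. It remains to show that $A_j$ and $B_j$ are translates.

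If they are collinear, then $|A_j|=|B_j|$ and $\sigma(A_j,B_j)=0$, and this follows from (T1). Otherwise Lemma~\ref{cores} gives $B_j=Q_s(k,p)$ and $A_j=Q_s(k',p')$ up to translation, and $d=0$ reads
$$
2p+k(2+s)=2p'+k'(2+s).
$$
This settles the claim if $B_j$ is $T$ or $2T$, or if $k=k'=1$. Suppose that $B_j$ has weight $\frac12$ and $k'\geq2$. Since $A_j$ has no interior point and is not $2T$, we get $s=0$, $p'=1$ and $p=k'$. The two core steps can then leave a vertical set and a horizontal set, each with at least two points. Such a pair has positive score, a contradiction.\qed

\begin{lemma}\label{unequallevel}
Let $m>n$. If the step $X\to X'$ of $A$ overlaps the step $Y\to Y'$ of $B$, then $X+Y$ is saturated. In particular, $A+B$ is saturated.
\end{lemma}

\proof The endpoints of all the intervals cut $[0,1]$ into pieces, one for each overlapping pair of steps. We use induction on the pieces from right to left. By Lemma~\ref{cores}, we may assume that both steps are layer steps. Then
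\begin{equation}\label{swap}
X^\circ+Y=X+Y^\circ=(X+Y)^\circ.
\end{equation}
The next claim, which is also valid with $A$ and $B$ interchanged, adds one layer to a saturated set.

\begin{claim}\label{grow}
Let $S\in\{Y,Y^\circ\}$ have interior points or be the core $2T$. If the step from $S$ can be made at $X^\circ$, and $X^\circ+S$ is saturated, then $X+S$ is saturated.
\end{claim}

\proof Let $Z=X+S$. By (T2), $Z^\circ=X^\circ+S$. Let this set be saturated with respect to $\Lambda$, and translate so that $X^\circ,S\subset\Lambda$. Let $u$ be a side normal of $Z^\circ$, scaled so that $\langle\Lambda,u\rangle=\Z$. We first show that
\begin{equation}\label{distone}
X\subset\Lambda\quad\text{and}\quad h_X(u)\leq h_{X^\circ}(u)+1.
\end{equation}

Suppose that $S^\circ\neq\emptyset$. Then $X+S^\circ\subset Z^\circ$, so $X\subset\Lambda$. Also $Z^{\circ\circ}=X^\circ+S^\circ$ by (T2), and hence
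$$
h_X(u)-h_{X^\circ}(u)\leq h_S(u)-h_{S^\circ}(u)=h_{Z^\circ}(u)-h_{Z^{\circ\circ}}(u).
$$
The right hand side is $1$. Indeed, two consecutive points of $(Z^\circ)_u$ and a point of $(Z^{\circ\circ})_u$ span a triangle with no further lattice point, and such a triangle is unimodular.

Suppose that $S=2T$. By Lemma~\ref{cores}, $\Lambda=\Z^2$ and $u$ is one of the three side normals of $S$. For each $x\in X$, one of these three, say $w$, is not an exterior normal of $[X]$ at $x$. Let $z$ be the middle point of $S_w$. Then $x+z\in Z^\circ$, so $x\in\Lambda$. If $x\in X_u$, then $w\neq u$ and $\langle z,u\rangle=h_S(u)-1$. This proves \eqref{distone}.

Call a translate of a set of consecutive points of $\Lambda$ on a line a \emph{run}. For a tight pair $(P,Q)$, (T1) has the following consequence. If $P_u+Q_u$ is a run, or if one of $P_u,Q_u$ is a run with at least two points, then $P_u$, $Q_u$ and $P_u+Q_u$ are all runs.

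Now $(X^\circ)_u+S_u$ is a run with at least two points. So both summands are runs, and one of them has at least two points. If $S_u$ does, then $Z_u$ is a run. Otherwise $S_u$ is a point, and $(X^\circ)_u+Y_u$ is a run. By \eqref{swap} this set equals $X_u+(Y^\circ)_u$, so $X_u$ is a run, and again $Z_u$ is a run.

Finally, let $z\in\Lambda\cap[Z]$ with $z\notin Z^\circ$. Then $\langle z,u\rangle>h_{Z^\circ}(u)$ for some side normal $u$ of $Z^\circ$. By \eqref{distone} we have $z\in[Z_u]$, and hence $z\in Z_u$. This proves the claim.\qed

\case{1} The two intervals have different right endpoints.

By symmetry, let the interval of $X$ end first. Then $X^\circ+Y$ is saturated by induction, and Claim~\ref{grow} applies with $S=Y$.

\case{2} Both intervals end at the same point $t<1$.

The steps from $X^\circ$ and $Y^\circ$ overlap, and $X^\circ+Y^\circ$ is saturated by induction. If both sets are cores, then both steps have the interval $[t,1]$, so their weights differ because $m\neq n$. By Lemma~\ref{cores}, one of the cores is then $T$ and the other is $2T$. So by symmetry we may assume that $Y^\circ$ has interior points or is $2T$. Claim~\ref{grow} with $S=Y^\circ$ shows that $X+Y^\circ=X^\circ+Y$ is saturated. We then apply the claim with $S=Y$.

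\case{3} Both intervals end at $1$, and $|X^\circ|=|Y^\circ|$.

The sets $X^\circ$ and $Y^\circ$ are collinear and $\sigma(X^\circ,Y^\circ)=0$. By (T1) they are translates, so we may assume that $X^\circ=Y^\circ=K$. Then \eqref{swap} and (T1) give $[X]=[Y]$ and $\Delta_X=\Delta_Y$. Moreover
$$
\sigma(X,Y)=\Delta_Y+\Delta_K=\tr(Y)=\tr(X),
$$
so $\tr(X+Y)=4\tr(Y)$. By Theorem~\ref{samehull}, $X=Y$ and this set is saturated or exceptional. If $Y$ is saturated, then so is $Y+Y$ by Pick's formula. It thus suffices to show that if $Y=\{0,e,\ldots,ke,y,y'\}$ is exceptional, then it is saturated.

In the present case $m>n$ are integers. So the previous step $W\to X$ of $A$ exists and overlaps $Y\to K$. By (T2),
$$
W+K=Y+Y=(W+Y)^\circ.
$$
Let $u$ be the normal of the side $[y,y']$. Then $K_u=\{0\}$, so $W_u=\{2y,y+y',2y'\}$. As $e\notin Y_u$, the point $y+y'+e$ is interior to $[W+Y]$, and therefore belongs to $Y+Y$.

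The points $y$ and $y'$ lie on opposite sides of the line $\R e$. Comparing signed distances from this line, we see that $y+y'+e=ie$ for some integer $i\geq0$. Since $0$ is interior to $[Y]$, the point $\frac12(y+y')$ is a negative multiple of $e$. Hence $y+y'=-e$, and $Y$ is saturated with respect to $\Z e+\Z y$.

\case{4} Both intervals end at $1$, and $|X^\circ|\neq|Y^\circ|$.

By symmetry, let $g=|X^\circ|-|Y^\circ|>0$. The sets $X^\circ$ and $Y^\circ$ are collinear and $\sigma(X^\circ,Y^\circ)=0$. By (T1) we may assume that both lie on the horizontal axis, with leftmost point $0$, and that $[X^\circ]$ is longer than $[Y^\circ]$. By \eqref{swap}, $[X]$ is the sum of $[Y]$ and a horizontal segment, so it has a horizontal side at the top and at the bottom. By (T3), $Y$ has just three rows: the row $Y_0$ on the axis, one row above it and one below.

As $|Y|\geq4$, one of these rows has at least two points. Applying (T4) to the pair formed by $Y$ and $X^\circ$, we find that $X^\circ$ and all rows of $Y$ are progressions with a common difference $e$, which we take to point to the right. If $|Y^\circ|\geq2$, then by (T4) the rows of $X$ are such progressions too. In either case \eqref{swap} gives
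$$
X=Y+\{0,e,\ldots,ge\}.
$$

Let $y$ and $y'$ be the leftmost points of the top and bottom rows of $Y$. After a reflection, we may assume that their midpoint is not the right end of a horizontal chord of $[Y]$. Then $y+y'+e$ belongs to $(X+Y)^\circ=X^\circ+Y$. Its height differs from the heights of $y$ and $y'$, so it lies in $X^\circ+Y_0\subset\Z e$. Thus $Y$ is contained in the lattice $\Lambda=\Z e+\Z y$.

Suppose that the left end of the chord $[Y]\cap\R e$ is not a point of $Y$. Then this end is $\frac12(y+y')$, and the leftmost point of $Y_0$ is $0$. The point $y+y'+e$ is interior to $[X+Y]$, so it lies in $X^\circ+Y_0\subset\{0,e,2e,\ldots\}$. Hence the left end of the chord is $-\frac12e$. The same argument applies on the right. So $Y_0$ contains all lattice points of the chord, and $Y$ is saturated with respect to $\Lambda$.

Cutting $[Y]$ into unimodular triangles shows that $Y+Y$ is saturated as well. It meets each of the five horizontal lattice lines that meet its convex hull. Therefore $X+Y=Y+Y+\{0,e,\ldots,ge\}$ is saturated.

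\medskip
This completes the induction. The first steps of $A$ and $B$ overlap, so $A+B$ is saturated. Lemma~\ref{unequallevel}, and with it Theorem~\ref{equality}, is proved.\qed

\end{document}
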